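\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SRev}{\mathrm{SRev}}
\newcommand{\URev}{\mathrm{URev}}
\newcommand{\DRev}{\mathrm{DRev}}
\newcommand{\Sym}{\mathrm{SymDRev}}

\title{On the Gap Between Bundle-Size Pricing and Selling Separately}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ items to an additive buyer whose values may be arbitrarily correlated. Under \emph{bundle-size pricing}, that is, a symmetric deterministic mechanism, the payment depends only on how many items are bought. How much more can such a mechanism earn than selling the items separately? Ben-Moshe, Hart and Nisan placed the worst-case ratio between $\Omega(\log k)$ and $O(\log^2 k)$.

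Our first main result determines this ratio up to an additive constant. It equals $\gamma\ln k\pm O(1)$ for an explicit constant $\gamma\approx 1.38$. The upper bound holds even against a single price common to all items. The same formula gives the worst-case advantage of nonlinear over linear pricing for $k$ identical units with decreasing marginal values. Our second main result determines, up to a factor of $32$, the advantage over a single price of deterministic mechanisms with \emph{any} prescribed group of symmetries.

As a corollary, the logarithmic bound needs all items to be treated alike: if prices may distinguish two equally large categories of items, the ratio is $\Theta(k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a monopolist sells $k$ items to one additive buyer, whose values come from a known and possibly correlated distribution $\D$. The simplest thing to do is to price every item separately, which earns $\SRev(\D)$. This can be very far from optimal. Lotteries can earn infinitely more, already for two items~\cite{BCKW,HN}, and deterministic mechanisms can earn $\Theta(2^k/k)$ times more~\cite{HN}. The mechanisms behind these gaps are rather exotic, so one would like to know how large the gap is for the mechanisms that sellers actually use.

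One such mechanism is \emph{bundle-size pricing}: the seller posts a price for any one item, a price for any two items, and so on. It is a standard tool for selling tickets and digital goods~\cite{HC,CLS,AAR}, and for identical items it is the classical nonlinear tariff~\cite{Wilson}. In the language of mechanism design these are the symmetric deterministic mechanisms, one of the two classes for which Hart and Reny~\cite{HR} showed that a buyer with higher values never pays less. Write $\Sym(\D)$ for their optimal revenue.

Ben-Moshe, Hart and Nisan~\cite{BHN} proved that $\Sym(\D)=O(\log^2k)\cdot\SRev(\D)$, and gave examples with ratio about $\ln k$. This left the order of growth open, and to our knowledge neither bound has been improved since. We close the gap, including the leading constant: the worst-case ratio is $\gamma\ln k\pm O(1)$, where $\gamma\approx1.38$ (Theorem~\ref{thm:main}). So both earlier bounds can be improved. We then ask how much of this is due to symmetry, and find the order of the gap for every group of symmetries (Theorem~\ref{thm:main2} and Corollary~\ref{cor:categories}).

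Section~\ref{sec:prelims} sets up notation, and Section~\ref{sec:results} states the results and discusses related work. The remaining sections contain the proofs, which are self-contained.

\section{Preliminaries}\label{sec:prelims}

The buyer's type is a vector $x\in\mathbb{R}_{\ge0}^k$ drawn from $\D$, and their value for $A\subseteq[k]$ is $x(A):=\sum_{i\in A}x_i$. We write $x_{(1)}\ge\dots\ge x_{(k)}$ for the sorted values, and
\[
S_{a,b}(x):=\sum_{i=a+1}^b x_{(i)},\qquad N_t(x):=|\{i:x_i\ge t\}|.
\]
A deterministic mechanism is a \emph{pricing} $p:2^{[k]}\to[0,\infty]$ with $p(\emptyset)=0$. The buyer takes a set $A$ maximizing $x(A)-p(A)$ and pays $p(A)$. The expected payment is $\Rev(\D,p)$. Our bounds on it hold under every tie-breaking rule. In a \emph{bundle-size pricing}, $p(A)=p_{|A|}$ depends only on $|A|$, and $\Sym(\D)$ is the supremum of $\Rev(\D,p)$ over these. The revenues from selling separately and from one uniform item price are
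\[
\SRev(\D):=\sum_{i=1}^k\sup_{t>0}\,t\cdot\Pr[x_i\ge t],\qquad \URev(\D):=\sup_{t>0}\,t\cdot\E[N_t(x)].
\]
Always $\URev(\D)\le\SRev(\D)$, with equality when all items have the same marginal distribution. Suprema of ratios range over those $\D$ for which the denominator is positive and finite.

Our upper bounds rely on two standard observations. The first lets us assume that prices are nondecreasing under inclusion.

\begin{observation}\label{obs:monotone}
Let $\bar p(A):=\min_{B\supseteq A}p(B)$. If $A$ is optimal for $x$ under $p$, then $\bar p(A)=p(A)$ and $A$ is optimal for $x$ under $\bar p$. Every symmetry of $p$ is a symmetry of $\bar p$.
\end{observation}
\begin{proof}
Given $C$, pick $B\supseteq C$ with $\bar p(C)=p(B)$. Then $x(C)-\bar p(C)\le x(B)-p(B)\le x(A)-p(A)\le x(A)-\bar p(A)$. For $C=A$ all of these must be equalities. The last statement is immediate.
\end{proof}

The second reduces a bound for all distributions to an inequality for single types.

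\begin{definition}
For a finite measure $\mu$ on $(0,\infty)$ with total mass $|\mu|$, let
\[
\varphi_\mu(y):=\int_{(0,y]}t\,d\mu(t),\qquad R_\mu(x):=\int t\,N_t(x)\,d\mu(t)=\sum_{i=1}^k\varphi_\mu(x_i).
\]
We say that $\mu$ \emph{covers} $p$ if $R_\mu(x)\ge p(A)$ for every $x$ and every set $A$ that is optimal for $x$.
\end{definition}

\begin{observation}\label{obs:cover}
If $\mu$ covers $p$, then $\Rev(\D,p)\le\E[R_\mu(x)]\le|\mu|\cdot\URev(\D)$ for all $\D$.
\end{observation}

In other words, a random uniform price drawn from $\mu/|\mu|$ collects from \emph{every} type, in expectation, at least a $1/|\mu|$ fraction of what $p$ collects.

\subsection*{Brief Overview of Ben-Moshe, Hart and Nisan~\cite{BHN}}

The quantity that we study is
\[
G(k):=\sup_{\D}\frac{\Sym(\D)}{\SRev(\D)}.
\]

\begin{theorem}[\cite{BHN}, Section 6]\label{thm:BHN}
$\Omega(\log k)\le G(k)\le O(\log^2k)$.
\end{theorem}

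Their proof has two steps. They first treat price schedules $m\mapsto p_m$ that are convex, so that there are no quantity discounts, and find a tight ratio of about $\ln k$. They then pass to arbitrary schedules using a theorem of Chawla, Teng and Tzamos~\cite{CTT}, which costs a second logarithm. Each logarithm is real on its own: convex schedules lose one, and so does the most extreme quantity discount, selling only the grand bundle~\cite{HN}. The question is whether a schedule that mixes premiums and discounts can multiply the two.

\section{Our Results}\label{sec:results}

It cannot, but mixing does improve the constant. We first define that constant.

\begin{definition}\label{def:gamma}
For $\rho>1$, let $\beta(\rho)$ be the unique $r>0$ with $F(r,\rho)=1$, where
\[
F(r,\rho):=\sum_{m=1}^\infty\frac{r^m}{m!\,(\rho m-1)}.\qquad\text{Define}\qquad \gamma:=\sup_{\rho>1}\frac{\beta(\rho)}{\ln\rho}.
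\]
\end{definition}

\begin{lemma}\label{lem:gamma}
The function $\beta$ is continuous and increasing, the supremum defining $\gamma$ is attained, and $1.37<\gamma\le2$.
\end{lemma}

Lemma~\ref{lem:gamma} is proved in Appendix~\ref{app:omitted}. Numerical evaluation of the series gives $\gamma\approx1.380$, attained near $\rho=15$; the proofs use only the lemma. Our first main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $k$,
\[
\gamma\ln k-C\;\le\;G(k)\;\le\;\gamma\ln k+2.
\]
Moreover, every bundle-size pricing is covered by a measure of mass at most $\gamma\ln k+2$, so that $\Sym(\D)\le(\gamma\ln k+2)\,\URev(\D)$ for all $\D$. The lower bound holds for bounded, exchangeable distributions.
\end{theorem}

The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. The number $\beta(\rho)$ measures what the seller can gain from one upgrade, from $a$ items to $\rho a$ items. We show that the gains of successive upgrades \emph{add}, so that the worst case offers only a geometric sequence of sizes, at rapidly growing prices. Neither convex schedules nor the grand bundle reach the constant $\gamma$: the former give $1$, and the latter gives at most $4/3$ by Proposition~\ref{prop:block} below.

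Both $\Sym$ and $\URev$ depend only on the distribution of the sorted vector of values. Reading this vector as a list of marginal values gives the following restatement, which needs no single-crossing assumption.

\begin{corollary}\label{cor:units}
Suppose that $k$ identical units are sold to a buyer with nonnegative, nonincreasing marginal values, drawn from an arbitrary joint distribution. The worst-case ratio between the revenues of the best nonlinear tariff and the best linear price is $\gamma\ln k\pm O(1)$.
\end{corollary}

Bundle-size pricings are invariant under all permutations of the items, and general pricings need not be invariant under any. Our second main result covers everything in between.

\begin{definition}
Let $\Gamma$ be a group of permutations of $[k]$. Let $\DRev_\Gamma(\D)$ be the supremum of $\Rev(\D,p)$ over $\Gamma$-invariant pricings $p$. Let $o_m$ be the number of orbits of $\Gamma$ on sets of size $m$, and define $W(\Gamma):=\sum_{m=1}^k o_m/m$.
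\end{definition}

\begin{theorem}\label{thm:main2}
For every $k$ and every $\Gamma$,
\[
W(\Gamma)\;\le\;\sup_\D\frac{\DRev_\Gamma(\D)}{\URev(\D)}\;\le\;32\,W(\Gamma).
\]
The upper bound also holds with $\SRev$ in place of $\URev$, and so does the lower bound if $\Gamma$ is transitive.
\end{theorem}

\begin{corollary}\label{cor:categories}
Split the items into $c\ge2$ categories of $n$ items each, and let the price of a set depend only on how many items it takes from each category. The worst-case ratio of the revenue of such pricings to $\SRev$ is $\Theta((n+1)^c/k)$, with absolute implied constants.
\end{corollary}

Theorem~\ref{thm:main2} is proved in Section~\ref{sec:groups}, and Corollary~\ref{cor:categories} in Appendix~\ref{app:omitted}. For $n=1$ the corollary is the $\Theta(2^k/k)$ bound of~\cite{HN}. For $c=2$ it says that distinguishing just two kinds of items raises the gap from logarithmic to linear.

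\subsection*{Additional Related Work}

Several logarithmic bounds against item pricing are known. They apply to the grand bundle~\cite{BILW,HN}, to buy-many mechanisms~\cite{CTT}, and to allocation-monotonic mechanisms~\cite{BHN}. A general bundle-size pricing belongs to none of these classes, since it may charge far more for a large set than for its parts. Other comparisons of linear and nonlinear prices depend on the number of buyers~\cite{BBM}, the spread of the optimal prices~\cite{GB}, or the curvature of the valuations~\cite{CJK}. Ours depends on $k$ alone.

We borrow the following techniques. Comparing a mechanism with a random item pricing, type by type, is the approach of~\cite{BBM,CTT}. Placing groups of types at widely separated scales is the method of Briest et al.~\cite{BCKW} and Hart and Nisan~\cite{HN}, and the lower bound in Theorem~\ref{thm:main2} adapts the deterministic example of~\cite{HN}. The upper bound in that theorem uses the idea, from Psomas, Schvartzman and Weinberg~\cite{PSW}, of grouping prices by powers of two and charging each payment to the extra value over much cheaper options. Finally, bounding a sum of dependent variables by a capped hinge function is due to Embrechts and Puccetti~\cite{EP}, and extremal couplings that pair high values with low ones appear in Wang, Peng and Yang~\cite{WPY}. Those works concern the full sum. We need the sum with its largest terms removed, for which we construct a different certificate and coupling.

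\section{Covering a Bundle-Size Pricing: One Logarithm Suffices}\label{sec:upper}

This section proves the upper bound of Theorem~\ref{thm:main}. We first describe a one-parameter family of types, which will turn out to be the worst case for a single upgrade. From it we build a random price that covers one upgrade. We then cut an arbitrary schedule into upgrades.

\subsection{A Curve of Two-Valued Types}\label{sec:curve}

Fix $\rho>1$, and set $\beta:=\beta(\rho)$, $\lambda:=1-1/\rho$ and $\alpha:=1/(\rho-1)$. Note that $\lambda(1+\alpha)=1$. For $r\ge0$ define
\[
u(r):=\lambda\int_0^1s^{\lambda-1}e^{-r(1-s)}\,ds,\qquad Q(r):=\lambda-r\,u(r).
\]
The function $u$ is smooth and positive, with $u(0)=1$ and $u'<0$. We omit the argument $r$ when it is clear.

\begin{claim}\label{claim:u}
We have $Q>0$ on $[0,\beta)$ and $Q(\beta)=0$. Also,
\begin{align}
r^\lambda e^r u(r)&=\lambda\int_0^r s^{\lambda-1}e^s\,ds,\label{eq:int}\\
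r(u+u')&=\lambda(1-u),\qquad\text{or equivalently}\qquad Q=\lambda u+ru'.\label{eq:ode}
\end{align}
\end{claim}
\begin{proof}
Equation~\eqref{eq:int} is a change of variables, and differentiating it gives~\eqref{eq:ode}. Expanding $e^{rs}$ in the definition of $u$ gives
\[
\frac{r\,u(r)}{\lambda}=e^{-r}\sum_{m\ge1}\frac{r^m}{m!}\cdot\frac{m}{m-1/\rho}=e^{-r}\big(e^r-1+F(r,\rho)\big).
\]
Hence $Q(r)=\lambda e^{-r}(1-F(r,\rho))$, which has the stated sign.
\end{proof}

We think of $u(r)$ as a low value. For $0<r<\beta$ we pair it with a high value $\tau(r)$, and let $\eta(r)$ be the weight on the high value that makes the average equal to one:
\[
\tau:=\frac{\lambda u}{Q},\qquad \eta:=\frac{1-u}{\tau-u},\qquad\text{so that}\qquad \eta\tau+(1-\eta)u=1.
\]

\begin{claim}\label{claim:curve}
The function $\tau$ is an increasing bijection from $(0,\beta)$ to $(1,\infty)$, and $0<\eta<1$. Moreover,
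\begin{equation}\label{eq:curve}
\tau-1=\frac{-ru'}{Q},\qquad \Big(\frac1u\Big)'=1-\eta,\qquad \Big(\frac1\tau\Big)'=-(\alpha+\eta).
\end{equation}
\end{claim}
\begin{proof}
The first identity follows from~\eqref{eq:ode}. It shows that $\tau>1>u$, and so $0<\eta<1$. By the definition of $Q$ we have $1/\tau=1/u-r/\lambda$, and therefore $\tau-u=\tau ur/\lambda$. Using $Q\tau=\lambda u$,
\[
1-\eta=\frac{\tau-1}{\tau-u}=\frac{-\lambda u'}{Q\tau u}=\frac{-u'}{u^2}=\Big(\frac1u\Big)'.
\]
It follows that $(1/\tau)'=1-\eta-1/\lambda=-(\alpha+\eta)<0$. Finally, $\tau\to1$ as $r\to0$, and $\tau\to\infty$ as $r\to\beta$ by Claim~\ref{claim:u}.
\end{proof}

\subsection{Covering a Single Upgrade}

Keeping the same $\rho$, define for $0<r\le\beta$
\[
\omega(r):=(r/\beta)^{\lambda-2}e^{r-\beta},\qquad L_r(y):=\int_r^\beta\omega(s)\,(y-u(s))\,ds .
\]
The function $L_r$ is affine in $y$, and $L_r(0)\le0$. Let $f(r):=\int_r^\beta\omega(s)\,ds$ be its slope and let $h(r):=L_r(1)$.

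\begin{claim}\label{claim:lines}
For $0<r<\beta$,
\[
f=\frac{r\omega Q}{\lambda(1-\lambda)},\qquad h=\lambda+\frac{r^2\omega u'}{\lambda},\qquad L_r(\tau(r))=\frac{1-h(r)}{\alpha}.
\]
In particular, $h(r)\to\lambda$ as $r\to0$.
\end{claim}
\begin{proof}
We have $(r\omega)'=(\lambda-1+r)\omega$, and~\eqref{eq:ode} gives $Q'=-(1-\lambda)u-Q$. Therefore
\begin{align*}
(r\omega Q)'&=-(1-\lambda)\,\omega\,(Q+ru)=-\lambda(1-\lambda)\,\omega,\\
(r\omega u)'&=\omega\,\big((\lambda-1)u+r(u+u')\big)=\omega\,(\lambda-u),\\
(r^2\omega u')'&=(r\omega Q)'-\lambda(r\omega u)'=-\lambda\,\omega\,(1-u).
\end{align*}
At $r=\beta$ we have $\omega=1$, $Q=0$ and $\beta u(\beta)=\lambda$. So at this point $r\omega Q=0$ and $r^2\omega u'=r\omega(Q-\lambda u)=-\lambda^2$. Integrating the first and third lines from $r$ to $\beta$ yields the formulas for $f$ and $h$. Together with~\eqref{eq:curve}, these give
\[
L_r(\tau)=h+f\cdot(\tau-1)=h+\frac{\lambda-h}{1-\lambda}=\frac{1-h}{\alpha}.
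\]
The limit holds because $r^2\omega=O(r^\lambda)$ and $u'$ is bounded.
\end{proof}

We can now describe the random price.

\begin{definition}\label{def:mu}
Let $\mu_\rho$ be the measure obtained as follows. Draw $r$ from the measure $f(r)\,dr$ on $(0,\beta)$. Post the price $u(r)$ with probability $-u'(r)/u(r)$, and the price $\tau(r)$ with the remaining probability $(u(r)+u'(r))/u(r)$.
\end{definition}

Both probabilities are positive, by $u'<0$ and~\eqref{eq:ode}.

\begin{lemma}\label{lem:mu}
The mass of $\mu_\rho$ is $\beta$. The function $\varphi:=\varphi_{\mu_\rho}$ satisfies $\varphi(1)=\lambda$, and for every $0<r<\beta$:
\begin{enumerate}
\item[(i)] $\alpha\,\varphi(\tau(r))+L_r(1)=1$;
\item[(ii)] $\varphi(y)\ge L_r(y)$ for all $0\le y\le\tau(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exchanging the order of integration and using~\eqref{eq:int},
\[
|\mu_\rho|=\int_0^\beta f(r)\,dr=\int_0^\beta s\,\omega(s)\,ds=\frac{\beta^2u(\beta)}{\lambda}=\beta.
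\]
For $y\le1$ only the low prices contribute to $\varphi(y)$. Exchanging the order of integration again,
\begin{equation}\label{eq:low}
\varphi(y)=\int_0^\beta\mathbf 1[u(r)\le y]\,f(r)\,(-u'(r))\,dr=\int_0^\beta\omega(s)\max\{y-u(s),0\}\,ds.
\end{equation}
In particular, $\varphi(1)=\lim_{r\to0}h(r)=\lambda$. For the high prices, Claim~\ref{claim:lines} and~\eqref{eq:ode} give
\[
\tau f\cdot\frac{u+u'}{u}=\frac{\omega\, r(u+u')}{1-\lambda}=\frac{\omega(1-u)}{\alpha}=-\frac{h'}{\alpha}.
\]
Hence $\varphi(\tau(r))=\lambda+(\lambda-h(r))/\alpha=(1-h(r))/\alpha$. This is (i), and by Claim~\ref{claim:lines} it also shows that $\varphi(\tau(r))=L_r(\tau(r))$.

For $y\le1$, (ii) is immediate from~\eqref{eq:low}. Otherwise $y=\tau(r_0)$ for some $0<r_0\le r$, and
\[
\varphi(y)=L_{r_0}(y)=L_r(y)+\int_{r_0}^r\omega(s)(y-u(s))\,ds\ge L_r(y).\qedhere
\]
\end{proof}

The next proposition is the main step. It covers an upgrade from $a$ to $b$ items at $\sigma$ per item. It also covers every partial upgrade that costs no less per item and no more in total. Define
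\[
w(a,b):=\beta(b/a)\quad\text{for }a\ge1,\qquad w(0,b):=\tfrac43\ln(1+3b).
\]

\begin{proposition}\label{prop:block}
For all integers $0\le a<b\le k$ and all $\sigma\ge0$, there is a measure $\mu$ with $|\mu|\le w(a,b)$ and the following property. For every type $x$, every integer $m$ with $a<m\le b$, and every number $P$ with $\sigma(m-a)\le P\le\sigma(b-a)$,
\[
S_{a,m}(x)\ge P\quad\Longrightarrow\quad R_\mu(x)\ge P.
\]
\end{proposition}
\begin{proof}
If $\sigma=0$, take $\mu=0$. Otherwise we may assume $\sigma=1$, since scaling all values and prices by the same factor scales $R_\mu$ by that factor and preserves $|\mu|$. So $m-a\le P\le b-a$. Fix $x$ with $S_{a,m}(x)\ge P$.

If $a=0$, let $\mu$ have density $4/(3t)$ on $[1/4,(1+3b)/4]$. Its mass is $w(0,b)$, and $\varphi_\mu(y)=\min\{b,\frac43\max\{y-\frac14,0\}\}$. If some $\varphi_\mu(x_i)$ equals $b$, we are done. If not, $R_\mu(x)\ge\frac43(P-m/4)\ge P$.

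If $a\ge1$, take $\rho=b/a$ and $\mu=\mu_\rho$. Then $a=\alpha(b-a)$ and $\lambda=1-a/b$. Since $S_{a,m}(x)\ge m-a$, we have $x_{(a+1)}\ge1$. If $x_{(a+1)}=1$, then $x_{(a+1)}=\dots=x_{(m)}=1$ and $P=m-a$, so $R_\mu(x)\ge m\varphi(1)=m-am/b\ge P$. Otherwise $x_{(a+1)}=\tau(r)$ for some $r\in(0,\beta)$, and
\begin{align*}
R_\mu(x)&\ge a\,\varphi(\tau(r))+\sum_{i=a+1}^mL_r(x_{(i)})\\
&\ge\alpha(b-a)\,\varphi(\tau(r))+(m-a)L_r(0)+f(r)P\\
&\ge P\cdot\big(\alpha\,\varphi(\tau(r))+L_r(0)+f(r)\big)\\
&=P.
\end{align*}
The first line applies monotonicity of $\varphi$ to the top $a$ values and Lemma~\ref{lem:mu}(ii) to the next $m-a$. The second holds because $L_r$ is affine with slope $f(r)\ge0$. The third uses $m-a\le P\le b-a$ and $L_r(0)\le0$. The last is Lemma~\ref{lem:mu}(i).
\end{proof}

\subsection{Wrapping Up}

It remains to split a price schedule into upgrades of this kind. The corners of its lower convex envelope do this with no loss.

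\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
By Observation~\ref{obs:monotone}, assume $0=p_0\le p_1\le\dots\le p_k$. Let $k'$ be the largest size with a finite price; we may assume $k'\ge1$. Let $0=a_0<a_1<\dots<a_L=k'$ be the corners of the lower convex envelope of the points $(m,p_m)$, $0\le m\le k'$, and let $0\le\sigma_1<\dots<\sigma_L$ be its slopes. Let $\mu_\ell$ be the measure given by Proposition~\ref{prop:block} for $(a_{\ell-1},a_\ell,\sigma_\ell)$, and let $\mu:=\sum_\ell\mu_\ell$.

We check that $\mu$ covers $p$. Suppose that buying $m$ items is optimal for $x$, where $a_{\ell-1}<m\le a_\ell$, and put $P:=p_m-p_{a_{\ell-1}}$. The schedule lies above its envelope and is nondecreasing, so
\[
\sigma_\ell(m-a_{\ell-1})\le P\le\sigma_\ell(a_\ell-a_{\ell-1}).
\]
The buyer weakly prefers $m$ items to $a_{\ell-1}$ items, so $S_{a_{\ell-1},m}(x)\ge P$. Therefore $R_{\mu_\ell}(x)\ge P$.

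The same inequalities show that $x_{(a_{\ell-1}+1)}\ge\sigma_\ell$. So for every $j<\ell$ we have
\[
S_{a_{j-1},a_j}(x)\ge\sigma_j(a_j-a_{j-1})=p_{a_j}-p_{a_{j-1}},
\]
and hence $R_{\mu_j}(x)\ge p_{a_j}-p_{a_{j-1}}$. Summing over $j\le\ell$ gives $R_\mu(x)\ge p_m$.

Finally, the masses telescope. By the definition of $\gamma$, and since $\gamma>4/3$,
\[
|\mu|\le\tfrac43\ln(4a_1)+\gamma\sum_{\ell=2}^L\ln\frac{a_\ell}{a_{\ell-1}}\le\tfrac43\ln4+\gamma\ln k\le\gamma\ln k+2.
\]
Observation~\ref{obs:cover} completes the proof.
\end{proof}

\section{No Better Constant: A Matching Lower Bound}\label{sec:lower}

We now prove the lower bound of Theorem~\ref{thm:main}. We turn the curve of Section~\ref{sec:curve} into a layer of types who all want one upgrade, but who pay little at any uniform price. We then stack layers at separated scales.

\subsection{Description of One Layer}

Fix integers $1\le a<b\le k$, let $\Delta:=b-a$, and use the notation of Section~\ref{sec:curve} with $\rho=b/a$. Thus $a=\alpha\Delta$. For $0<r<\beta$, define the type $x^r$ as follows:
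\begin{itemize}
\item its first $a+\lceil\eta(r)\Delta\rceil$ values equal $\tau(r)$;
\item its remaining values up to position $b$ equal $u(r)$;
\item its last $k-b$ values are zero.
\end{itemize}

\begin{lemma}\label{lem:layer}
For every $r$ we have $S_{a,b}(x^r)\ge\Delta$. For every $t>0$,
\[
t\int_0^\beta N_t(x^r)\,dr\le\Big(1+\frac1a\Big)\Delta.
\]
\end{lemma}
\begin{proof}
The first statement holds because $\eta\tau+(1-\eta)u=1$, and rounding up only increases the sum. For the second, the number of high values is at most $a+\eta\Delta+1\le(1+1/a)(\alpha+\eta)\Delta$, and the number of low values is at most $(1-\eta)\Delta$. So it suffices to prove that
\[
\int_0^\beta(\alpha+\eta)\,\mathbf 1[\tau\ge t]\,dr+\int_0^\beta(1-\eta)\,\mathbf 1[u\ge t]\,dr\le\frac1t .
\]
We evaluate both integrals using~\eqref{eq:curve}. If $t>1$, the first equals $1/t$ and the second vanishes. If $t\le1$, the first equals $1$. The second then equals $1/u(r_0)-1\le1/t-1$, where $r_0$ is the largest point of $[0,\beta]$ with $u(r_0)\ge t$.
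\end{proof}

\subsection{Stacking the Layers}

\begin{proposition}\label{prop:stack}
For all integers $1\le a_0<a_1<\dots<a_L\le k$,
\[
G(k)\ge\sum_{\ell=1}^L\frac{a_{\ell-1}}{a_{\ell-1}+1}\cdot\beta\Big(\frac{a_\ell}{a_{\ell-1}}\Big),
\]
even if the supremum defining $G(k)$ is restricted to bounded, exchangeable distributions.
\end{proposition}
\begin{proof}
Let $\Delta_\ell$, $\beta_\ell$ and $x^{\ell,r}$ belong to the layer with $(a,b)=(a_{\ell-1},a_\ell)$, and put
\[
c_\ell:=\frac{a_{\ell-1}}{(a_{\ell-1}+1)\Delta_\ell}\le1.
\]
Fix $0<\varepsilon<\min\{1,\beta_1,\dots,\beta_L\}$. There is a finite $T$ that bounds all values of all $x^{\ell,r}$ with $r\le\beta_\ell-\varepsilon$. Let $M>k$ be large, and define $\D$ as follows:
\begin{itemize}
\item for each $\ell$ and each $r\in(0,\beta_\ell-\varepsilon]$, draw the type $M^\ell x^{\ell,r}$ with density $c_\ell M^{-\ell}\,dr$;
\item with the remaining probability, which is positive for large $M$, draw the zero type;
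\item finally, permute the items uniformly at random.
\end{itemize}
This distribution is bounded and exchangeable, so $\SRev(\D)=\URev(\D)$.

We first bound $\URev(\D)$. Given a price $t$, let $\ell$ be the first layer with $TM^\ell\ge t$; if there is none, nothing is sold. Earlier layers buy nothing. Layer $\ell$ contributes at most $1$, by Lemma~\ref{lem:layer} applied to $t/M^\ell$. A later layer $j$ contributes at most $tk\beta_jM^{-j}\le Tk\beta_j/M$. Hence $\URev(\D)\le1+o(1)$ as $M\to\infty$.

Next, offer only the sizes $0,a_1,\dots,a_L$, with $p_{a_\ell}:=(1-\varepsilon)\Delta_\ell M^\ell$. These prices increase with $\ell$, because $M>k$. By Lemma~\ref{lem:layer}, a type in layer $\ell$ values its top $a_\ell$ items at least $\Delta_\ell M^\ell$ more than any set of at most $a_{\ell-1}$ items. It therefore strictly prefers size $a_\ell$ to every smaller size on offer, and pays at least $p_{a_\ell}$. So
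\[
\Sym(\D)\ge(1-\varepsilon)\sum_{\ell=1}^Lc_\ell\Delta_\ell(\beta_\ell-\varepsilon).
\]
Let $M\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
By Lemma~\ref{lem:gamma}, there is a $\rho>1$ with $\beta(\rho)=\gamma\ln\rho$. Set $a_0:=1$ and $a_\ell:=\lceil\rho a_{\ell-1}\rceil$, and let $L$ be the last index with $a_L\le k$. By induction, $\rho^\ell\le a_\ell\le(\rho^{\ell+1}-1)/(\rho-1)$. Thus $L\ge\ln k/\ln\rho-O(1)$. Since $\beta$ is increasing, Proposition~\ref{prop:stack} gives
\[
G(k)\ge\beta(\rho)\sum_{\ell=1}^L\big(1-\rho^{-(\ell-1)}\big)\ge\gamma\ln k-O(1).\qedhere
\]
\end{proof}

\section{Partial Symmetry: The Gap Counts Orbits}\label{sec:groups}

This section proves Theorem~\ref{thm:main2}. A general pricing has no single schedule whose envelope we could take. Instead we group prices by powers of two, and record which sizes occur in each group.

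\subsection{The Upper Bound}

\begin{observation}\label{obs:harmonic}
For all $0\le a<b$, we have $w(a,b)\le4\sum_{i=a+1}^b1/i$.
\end{observation}
\begin{proof}
For $a\ge1$, use $w(a,b)\le2\ln(b/a)$ from Lemma~\ref{lem:gamma}, and $\ln\frac{i}{i-1}\le\frac2i$ for $i\ge2$. For $a=0$, use $1+3b\le(1+b)^3$ and $\ln(1+b)\le\sum_{i\le b}1/i$.
\end{proof}

\begin{proposition}\label{prop:groupupper}
Every $\Gamma$-invariant pricing $p$ is covered by a measure of mass at most $32\,W(\Gamma)$.
\end{proposition}
\begin{proof}
By Observation~\ref{obs:monotone}, assume that $p$ is nondecreasing. For $j\in\mathbb Z$, let $Z_j$ be the set of sizes $i$ such that some set of size $i$ has its price in $[2^{j-1},2^{j+1})$. Each price lies in at most two of these windows, so each size $i$ lies in at most $2o_i$ of the sets $Z_j$.

Split $Z_j$ into maximal runs $\{a+1,\dots,b\}$ of consecutive integers. For each run, take the measure of Proposition~\ref{prop:block} with $\sigma=2^{j-1}/(b-a)$. Let $\mu$ be four times the sum of these measures, over all $j$ and all runs. By Observation~\ref{obs:harmonic},
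\[
|\mu|\le16\sum_j\sum_{i\in Z_j}\frac1i\le32\,W(\Gamma).
\]

Now let $A$ be optimal for $x$, with $|A|=m$ and $p(A)\in[2^j,2^{j+1})$. (If $p(A)=0$, there is nothing to prove.) Let $\emptyset=A_0\subset A_1\subset\dots\subset A_m=A$ be obtained by adding the items of $A$ in order of decreasing value. Let $d<m$ be the largest index with $p(A_d)<2^{j-1}$. The prices of $A_{d+1},\dots,A_m$ all lie in $[2^{j-1},2^{j+1})$. So $\{d+1,\dots,m\}$ is contained in a single run $\{a+1,\dots,b\}$ of $Z_j$, and
\[
S_{a,b}(x)\ge S_{d,m}(x)\ge x(A)-x(A_d)\ge p(A)-p(A_d)\ge2^{j-1}.
\]
The second inequality holds because the $i$-th most valuable item of $A$ is worth at most $x_{(i)}$. The third holds because $A$ is optimal. Proposition~\ref{prop:block}, applied to the full upgrade from $a$ to $b$, now gives $R_\mu(x)\ge4\cdot2^{j-1}>p(A)$.
\end{proof}

\subsection{The Lower Bound}

\begin{proposition}\label{prop:grouplower}
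Suppose that $\Gamma$ has $L$ orbits on nonempty sets. Then
\[
\sup_\D\frac{\DRev_\Gamma(\D)}{\URev(\D)}\ge W(\Gamma)\qquad\text{and}\qquad\sup_\D\frac{\DRev_\Gamma(\D)}{\SRev(\D)}\ge\frac Lk.
\]
The first bound holds even for $\Gamma$-invariant distributions.
\end{proposition}
\begin{proof}
List the orbits $O_1,\dots,O_L$ so that the sizes $m_1\le\dots\le m_L$ of their sets are nondecreasing. Fix $M\ge2$, and give the sets in $O_\ell$ the price $(1-1/M)M^\ell$. A \emph{level-$\ell$ type} has value $M^\ell$ for each item of a uniformly random $A\in O_\ell$, and zero for the other items. The empty set, and every set in an earlier orbit, misses some item of $A$. So this type strictly prefers $A$ to all of them, and pays at least $(1-1/M)M^\ell$.

For the first bound, draw level $\ell$ with probability $M^{-\ell}/m_\ell$, and the zero type otherwise. The revenue is at least $(1-1/M)W(\Gamma)$. A uniform price $t$ earns $t\sum_{\ell:M^\ell\ge t}M^{-\ell}\le M/(M-1)$.

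For the second, draw level $\ell$ with probability $M^{-\ell}/k$ instead. The revenue is at least $(1-1/M)L/k$, and each item sold separately earns at most $M/((M-1)k)$. In both cases, let $M\to\infty$.
\end{proof}

Theorem~\ref{thm:main2} follows from Propositions~\ref{prop:groupupper} and~\ref{prop:grouplower} and Observation~\ref{obs:cover}. For its last sentence, recall that $\URev\le\SRev$. If $\Gamma$ is transitive, every $\Gamma$-invariant distribution has identical marginals, and the two revenues are equal.

\section{Conclusion}

Under arbitrary correlation, bundle-size pricing can beat selling separately by a factor of $\gamma\ln k\pm O(1)$, and no more (Theorem~\ref{thm:main}). For other symmetries, the gap to a uniform price is a harmonically weighted count of orbits (Theorem~\ref{thm:main2}).

Two questions remain. First, we have not determined the bounded term in $G(k)$. The optimal sizes form a geometric sequence with a large ratio, so this term may well oscillate with $k$. Second, our covering measures apply to any number of buyers when supply is unlimited, but they do not account for competition over scarce items. It would be interesting to know whether one logarithm still suffices in that setting.

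\begin{thebibliography}{99}
\bibitem{AAR} T.~Abdallah, A.~Asadpour and J.~Reed. Large-scale bundle-size pricing: A theoretical analysis. \emph{Operations Research} 69, 2021.
\bibitem{BILW} M.~Babaioff, N.~Immorlica, B.~Lucier and S.~M.~Weinberg. A simple and approximately optimal mechanism for an additive buyer. \emph{FOCS}, 2014.
\bibitem{BBM} M.-F.~Balcan, A.~Blum and Y.~Mansour. Item pricing for revenue maximization. \emph{EC}, 2008.
\bibitem{BHN} R.~Ben-Moshe, S.~Hart and N.~Nisan. Monotonic mechanisms for selling multiple goods. arXiv:2210.17150, 2022.
\bibitem{BCKW} P.~Briest, S.~Chawla, R.~Kleinberg and S.~M.~Weinberg. Pricing lotteries. \emph{Journal of Economic Theory} 156, 2015.
\bibitem{CJK} I.~Caragiannis, Z.~Jiang and A.~Kerentzis. Bounds on the revenue gap of linear posted pricing for selling a divisible item. arXiv:2007.08246, 2020.
\bibitem{CTT} S.~Chawla, Y.~Teng and C.~Tzamos. Buy-many mechanisms are not much better than item pricing. \emph{EC}, 2019. arXiv:1902.10315.
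\bibitem{CLS} C.~S.~Chu, P.~Leslie and A.~Sorensen. Bundle-size pricing as an approximation to mixed bundling. \emph{American Economic Review} 101, 2011.
\bibitem{EP} P.~Embrechts and G.~Puccetti. Bounds for functions of dependent risks. \emph{Finance and Stochastics} 10, 2006.
\bibitem{GB} G.~Gallego and G.~Berbeglia. Bounds and heuristics for multi-product personalized pricing. arXiv:2102.03038, 2021.
\bibitem{HN} S.~Hart and N.~Nisan. Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183, 2019.
\bibitem{HR} S.~Hart and P.~J.~Reny. Maximal revenue with multiple goods: Nonmonotonicity and other observations. \emph{Theoretical Economics} 10, 2015.
\bibitem{HC} L.~M.~Hitt and P.~Chen. Bundling with customer self-selection: A simple approach to bundling low-marginal-cost goods. \emph{Management Science} 51, 2005.
\bibitem{PSW} A.~Psomas, A.~Schvartzman and S.~M.~Weinberg. On infinite separations between simple and optimal mechanisms. arXiv:2205.13039, 2022.
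\bibitem{WPY} R.~Wang, L.~Peng and J.~Yang. Bounds for the sum of dependent risks and worst Value-at-Risk with monotone marginal densities. \emph{Finance and Stochastics} 17, 2013.
\bibitem{Wilson} R.~Wilson. \emph{Nonlinear Pricing}. Oxford University Press, 1993.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
The function $F$ is continuous, increases strictly from $0$ to $\infty$ in $r$, and for $r>0$ decreases strictly in $\rho$. So $\beta$ is well defined, continuous and increasing.

We first show that $\gamma\le2$. The first term of the series gives $\beta(\rho)\le\rho-1$, which is at most $2\ln\rho$ for $\rho\le2$. For $\rho\ge2$, the inequality $\rho m-1\le\rho\,2^{m-1}$ gives $F(2\ln\rho,\rho)\ge2(\rho-1)/\rho\ge1$. So again $\beta(\rho)\le2\ln\rho$.

Next we show that $\gamma>1.37$. The first eight terms of $F(3.8,16)$ are at most
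\[
0.254,\quad0.233,\quad0.195,\quad0.138,\quad0.084,\quad0.045,\quad0.021,\quad0.009,
\]
which sum to $0.979$. Each later term is less than half of the one before it, so $F(3.8,16)<0.988$. Hence $\gamma>3.8/\ln16>1.37$.

It remains to show that the supremum is attained. Since $\beta(\rho)\le\rho-1$, the ratio $\beta(\rho)/\ln\rho$ has limit superior at most $1$ as $\rho\to1$. Since $\rho m-1\le\rho(m+1)$, the equation $F(\beta,\rho)=1$ gives $(e^\beta-1-\beta)/\beta\le\rho$. So $e^\beta\le1+2(\rho+1)\ln\rho$, and the limit superior is also at most $1$ as $\rho\to\infty$. The ratio is continuous and exceeds $1$ at $\rho=16$, so it has a maximum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:categories}]
Let $\Gamma$ consist of the permutations that preserve every category. Its orbits correspond to the vectors $v\in\{0,\dots,n\}^c$ of quantities. Proposition~\ref{prop:grouplower} gives the lower bound $((n+1)^c-1)/k$. By Theorem~\ref{thm:main2}, it suffices to show that $W(\Gamma)\le8(n+1)^c/k$.

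For $z\in[0,1]$ let $g(z):=\frac1{n+1}\sum_{i=0}^nz^i$. Summing $z^i+z^{n+1-i}\le1+z^{n+1}$ over $1\le i\le n$ gives $\sum_{i=1}^nz^i\le\frac n2(1+z^{n+1})$. This rearranges to $g(z)\le(1+\frac n2(1-z))^{-1}$. For an integer $m\ge1$ we also have $1/m\le2\int_0^1z^m\,dz$. Therefore
\[
\frac{W(\Gamma)}{(n+1)^c}=\frac1{(n+1)^c}\sum_{v\ne0}\frac1{\|v\|_1}\le2\int_0^1g(z)^c\,dz\le2\int_0^\infty\Big(1+\frac{ny}2\Big)^{-c}dy=\frac4{n(c-1)}\le\frac8k.\qedhere
\]
\end{proof}

\end{document}
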